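# Optimal pathwise rates in the conditional propagation of chaos for mean field systems of interacting neurons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ spiking neurons with reset which interact through centred jumps of size $1/\sqrt N$. Erny, Löcherbach and Loukianova proved that this system converges in law to a conditional McKean–Vlasov equation with a common Brownian noise, and later obtained a strong rate of order $N^{-1/10}$. We prove the convergence for every Lipschitz spiking rate bounded away from $0$ and $\infty$, and we find its speed on path space. In the Skorokhod distance, the error is at most of order $(\log N)/\sqrt N$ when the synaptic weights have an exponential moment, and this bound is optimal. Under a moment of order $p>2$ it is at most of order $N^{1/p-1/2}$, and this exponent is optimal. For smooth spiking rates we obtain $(\log N)^2/\sqrt N$ in the uniform distance. The last result rests on a strong approximation theorem for martingales with deterministic bracket.

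*MSC:* 60K35, 60F17, 60G55, 60G44.

*Keywords:* conditional propagation of chaos, interacting neurons, strong approximation, time change, superposition principle.

## Introduction

We consider $N$ neurons whose membrane potentials $X^N_t=(X^{N,1}_t,\dots,X^{N,N}_t)$ form a Markov process with generator

$$
A^N\varphi(x)=-\alpha\sum_{i=1}^N x^i\partial_{x^i}\varphi(x)+\sum_{i=1}^N f(x^i)\int_{\mathbb R}\Big[\varphi\Big(x-x^ie_i+\frac u{\sqrt N}\sum_{j\ne i}e_j\Big)-\varphi(x)\Big]\nu(du).
$$

Here $\alpha>0$, and $\nu$ is a centred probability measure with variance $\sigma^2$. A neuron with potential $x$ spikes at rate $f(x)$. It then returns to $0$, and all the others receive the same kick $U/\sqrt N$, with $U\sim\nu$.

With kicks of order $1/N$, models of this kind were studied by De Masi et al. (2015) and Fournier and Löcherbach (2016). The present scaling is that of Erny, Löcherbach and Loukianova (2021). They showed that the kicks add up to a Brownian motion $W$ shared by all neurons, and that the empirical measure of the trajectories converges in distribution to the conditional law of a limit neuron given $W$. Their theorem gives no rate. It also requires the increments of $f$ to be dominated by those of an auxiliary bounded increasing function.

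Erny, Löcherbach and Loukianova (2023) then applied the coupling of Komlós, Major and Tusnády (1976), KMT for short, on small time intervals. For weights with exponential moments they obtained the rate $N^{-1/10}$, up to a logarithm. To our knowledge this is the best strong rate known for this model. Erny (2024) studies weak errors in diffusive mean field models through their generators.

More recently, Bally and Löcherbach (2026a) gave a Wasserstein bound of order $N^{-1/2}$ for a general class of systems with emerging common noise; see Bally and Löcherbach (2026b) for polynomial interactions. That bound concerns the law at a fixed time, and it requires the individual dynamics to be Lipschitz in mean square. A reset occurring at a non-constant rate does not have this property. Indeed, during a short time $h$ it separates neurons located at $x$ and $y$ by an amount of order one with probability of order $h|f(x)-f(y)|$, which is not $O(h|x-y|^2)$.

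In this paper we treat the model with resets and compare whole trajectories. Theorem 1.2 removes the auxiliary function and gives the rate $(\log N)/\sqrt N$ in the Skorokhod distance. Theorem 1.4 gives $(\log N)^2/\sqrt N$ in the uniform distance for smooth $f$. Proposition 1.5 provides lower bounds. They show that the first rate is optimal and that the second is optimal up to one logarithm.

Let us explain the proofs informally. Couplings of KMT type anticipate the future, so stochastic calculus cannot be applied to the difference of the two coupled systems. We therefore write both systems as solutions of one pathwise equation with additive noise, and use the deterministic Grönwall lemma. This can be done in two ways.

The first way is to measure time by the cumulated spiking activity. The common input then becomes a compound Poisson process, and KMT is applied once, on the whole interval. Combining time changes with KMT goes back to Kurtz (1978). For stable common noise, time changes appear in Löcherbach, Loukianova and Marini (2025) and in Autran (2026). The point here is that the limit system is Lipschitz in its noise when it is read in its own clock.

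The second way keeps real time and uses a random Lamperti transform, in the spirit of Doss (1977) and Sussmann (1978). Alfonsi, Jourdain and Kohatsu-Higa (2014) used the Lamperti transform for pathwise transport bounds on Euler schemes. The driving noise is now a martingale with bracket $t$ and dependent increments, to which KMT does not apply. Theorem 3.1 provides a substitute. Its proof follows Lindeberg's interpolation and bounds a transport distance by the speed of the interpolating laws, an idea taken from Otto and Villani (2000) and Bonis (2020). What we add is a velocity field localised in time, which controls the uniform norm.

**Organisation of the paper.** Section 1 contains the assumptions, the results and the lower bounds. Theorem 1.2 is proved in Section 2, and Theorem 1.4 in Section 3. The Appendix collects the proofs of three auxiliary statements.

## 1. Notation, model and main results

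### 1.1. Notation

We write $|y|^*_T=\sup_{t\le T}|y_t|$ for a path $y$, and $\|\cdot\|_q$ for the $L^q$ norm of a random variable. For a finite signed measure $\eta$ on $\mathbb R$,

$$\|\eta\|_{BL}=\sup\{\eta(\phi):\ |\phi|\le1,\ \phi\text{ is 1-Lipschitz}\}.$$

A tilde denotes a compensated Poisson measure. Constants $C$ may depend on the model and on the parameters $m,T,p,\beta$ below, but never on $N$.

### 1.2. The finite system

Let $\pi^i$, $i\ge1$, be independent Poisson measures on $\mathbb R_+\times\mathbb R_+\times\mathbb R$ with intensity $ds\,dz\,\nu(du)$. Let $X^i_0$ be i.i.d. with law $\nu_0$, independent of these measures. The finite system solves

$$
X^{N,i}_t=X^i_0-\alpha\int_0^tX^{N,i}_sds-\int_0^t\!\!\int X^{N,i}_{s-}1_{\{z\le f(X^{N,i}_{s-})\}}d\pi^i+\frac1{\sqrt N}\sum_{j\ne i}\int_0^t\!\!\int u\,1_{\{z\le f(X^{N,j}_{s-})\}}d\pi^j. \tag{1}
$$

We set $\mu^N=N^{-1}\sum_i\delta_{X^{N,i}}$ and denote its time marginals by $\mu^N_t$.

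**Assumption 1.** The function $f$ is Lipschitz and $0<f_*\le f\le f^*<\infty$. The law $\nu$ is centred with variance $\sigma^2\in(0,\infty)$, and $\nu_0$ has a second moment.

Leaving aside the case $\sigma=0$, in which the neurons do not interact, this is strictly weaker than the hypotheses of Erny, Löcherbach and Loukianova (2021). Those force $f$ to have finite total variation, which excludes for instance $f(x)=2+\sin x$.

### 1.3. The limit system

Let $W$ be a Brownian motion independent of the above data, and $\mathcal W=\sigma(W)$. The limit system is

$$
\bar X^i_t=X^i_0-\alpha\int_0^t\bar X^i_sds-\int_0^t\!\!\int\bar X^i_{s-}1_{\{z\le f(\bar X^i_{s-})\}}d\pi^i+\sigma\int_0^t\sqrt{\mu_s(f)}\,dW_s,\qquad \mu_s=\mathcal L(\bar X^i_s\mid\mathcal W). \tag{2}
$$

**Proposition 1.1.** *Under Assumption 1, (2) has a unique strong solution, and the $\bar X^i$ are i.i.d. given $\mathcal W$.*

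The proof is in the Appendix. We write $\mu=\mathcal L(\bar X^1\mid\mathcal W)$.

### 1.4. Convergence to the limit system

Our first result is a bound in the Skorokhod sense. A *time change* is an increasing homeomorphism $\theta$ of $\mathbb R_+$, and $\theta'$ denotes its right derivative.

**Theorem 1.2.** *Grant Assumption 1, and fix $m\ge1$ and $T>0$. There is a sequence $\varepsilon_N\to0$ with the following property. For every $N\ge2m$, one can couple $X^N$ with $(W,\bar X^1,\dots,\bar X^m)$ and find a random Lipschitz time change $\theta$ such that*

$$
E\Big[\,|\theta'-1|^*_T+\sup_{t\le T}\|\mu^N_t-\mu_{\theta_t}\|_{BL}+1\wedge\sum_{i=1}^m|X^{N,i}-\bar X^i\circ\theta|^*_T\Big]\le C\varepsilon_N .
$$

*One can take*

- *$\varepsilon_N=N^{1/p-1/2}$ if $\int|u|^p\nu(du)<\infty$ for some $p>2$;*
- *$\varepsilon_N=(\log N)/\sqrt N$ if $\int e^{c|u|}\nu(du)<\infty$ for some $c>0$.*

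**Corollary 1.3.** *Grant Assumption 1.*

*(i) $\mu^N$ converges in distribution to $\mu$ in $\mathcal P(D(\mathbb R_+,\mathbb R))$.*

*(ii) For the coupling of Theorem 1.2 and every $\beta\in(0,1/2)$, we have $\sup_{t\le T}E[1\wedge|X^{N,1}_t-\bar X^1_t|]\le C\varepsilon_N^\beta$.*

Item (i) is the main theorem of Erny, Löcherbach and Loukianova (2021), under weaker hypotheses. With exponential moments, item (ii) already replaces the exponent $1/10$ by any exponent below $1/4$. To reach $1/2$ without a time change, we need more regularity.

**Assumption 2.** The function $f$ is $C^1$, and both $f'$ and $x\mapsto xf'(x)$ are bounded and Lipschitz.

This holds for $f=c+d\arctan$, the example of Erny, Löcherbach and Loukianova (2021), and for $f=c+d\tanh$.

**Theorem 1.4.** *Grant Assumptions 1 and 2, and fix $m\ge1$ and $T>0$. For every $N\ge2m$, one can couple $X^N$ with $(W,\bar X^1,\dots,\bar X^m)$ so that*

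$$
E\Big[\sup_{t\le T}\|\mu^N_t-\mu_t\|_{BL}+1\wedge\sum_{i=1}^m|X^{N,i}-\bar X^i|^*_T\Big]\le C\varepsilon'_N,
$$

*where*

- *$\varepsilon'_N=N^{1/p-1/2}\log N$ if $\nu$ has a moment of order $p\ge4$;*
- *$\varepsilon'_N=(\log N)^2/\sqrt N$ if $\nu$ has an exponential moment.*

The next bound holds for all couplings, with or without a time change.

**Proposition 1.5.** *Grant Assumption 1, and let $x_N>0$ satisfy $N\nu(\{|u|\ge x_N\})\to\infty$. For any couplings of $X^{N,1}$ and $\bar X^1$ and any random time changes $\theta$,*

$$P\Big(|\theta-\mathrm{id}|^*_T+|X^{N,1}-\bar X^1\circ\theta|^*_T\ge \frac{x_N}{2\sqrt N}\Big)\longrightarrow1 .$$

*Proof.* By Chebyshev's inequality, $x_N/\sqrt N\to0$. So, for large $N$, on the complementary event we have $\theta_T\le T+1$. On that event, every jump of $X^{N,1}$ in $[0,T]$ of size at least $x_N/\sqrt N$ must also be a jump time of $\bar X^1\circ\theta$.

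The number of these jumps is at least the number of atoms of $\pi^2,\dots,\pi^N$ with $s\le T$, $z\le f_*$ and $|u|\ge x_N$. This is a Poisson variable whose mean tends to infinity. On the other hand, the number of jumps of $\bar X^1$ in $[0,T+1]$ is dominated by a Poisson variable of mean $f^*(T+1)$. Hence the probability of the event tends to $0$. ∎

**Remark 1.6.** Proposition 1.5 has three consequences.

- Taking $x_N$ constant shows that the error is never $o(N^{-1/2})$.
- For the Laplace law, $x_N=\frac12\log N$ is admissible. So the rate $(\log N)/\sqrt N$ in Theorem 1.2 cannot be improved.
- If $\nu(\{|u|\ge x\})=x^{-p}(\log x)^{-2}$ for large $x$, then $\nu$ has a moment of order $p$, and $x_N=N^{1/p}(\log N)^{-3/p}$ is admissible. So the exponent $1/p-1/2$ is optimal in both theorems.

We do not know whether the additional logarithm in Theorem 1.4, or Assumption 2, is necessary. Note also that we couple the empirical marginals and a fixed number of neurons, whereas Erny, Löcherbach and Loukianova (2023) couple all $N$ neurons at once.

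## 2. Proof of Theorem 1.2

We first describe both systems as functionals of their common input. We then construct the coupling and compare the two systems, each in its own clock.

### 2.1. A moving frame

Put $g(t,x)=f(e^{-\alpha t}x)$ and

$$
M^N_t=\frac1{\sqrt N}\sum_{j=1}^N\int_0^t\!\!\int u1_{\{z\le f(X^{N,j}_{s-})\}}d\pi^j,\qquad K^N_t=\int_0^te^{\alpha s}dM^N_s,\qquad \xi^{N,i}_t=K^N_t-e^{\alpha t}X^{N,i}_t .
$$

By (1), $\xi^{N,i}$ starts from $-X^i_0$ and is constant between the spikes of neuron $i$. At such a spike it takes the current value of $K^N$.

Now let $y$ be a deterministic càdlàg path. Let $\xi[y]$ be the process which starts from $-X^1_0$ and jumps to $y_t$ at rate $g(t,y_{t-}-\xi_{t-})$. Let $\eta_t[y]$ be its law at time $t$, and set $\Lambda_t[y]=\eta_t[y](g(t,y_t-\cdot))$. With $\eta_0$ the law of $-X_0^1$, we have

$$
\eta_t[y]=\eta_0+\int_0^t\mathcal A(s,y_s,\eta_s[y])\,ds,\qquad \mathcal A(t,x,\eta)(\phi)=\int g(t,x-\xi)\big(\phi(x)-\phi(\xi)\big)\eta(d\xi). \tag{3}
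$$

The function $g$ is bounded, Lipschitz in $x$, and satisfies $|g(t,x)-g(t',x)|\le C|x||t-t'|$. Hence, for sub-probability measures $\eta,\eta'$, we have $\|\mathcal A(t,x,\eta)\|_{BL}\le2f^*$ and

$$
\begin{aligned}
&\|\mathcal A(t,x,\eta)-\mathcal A(t',x',\eta')\|_{BL}+|\eta(g(t,x-\cdot))-\eta'(g(t',x'-\cdot))|\\
&\qquad\le C\Big(\|\eta-\eta'\|_{BL}+|x-x'|+|t-t'|\big(|x'|+\eta'(|\cdot|)\big)\Big).
\end{aligned}\tag{4}
$$

Grönwall's lemma then gives

$$
\|\eta_t[y]-\eta_t[y']\|_{BL}\le C\int_0^t|y_s-y'_s|\,ds,\qquad t\le T. \tag{5}
$$

In Section 4.1 we show that the limit system is described by

$$
\bar K_t=\int_0^te^{\alpha s}d\bar M_s,\qquad \bar M_t=\sigma\int_0^t\sqrt{\bar\lambda_s}\,dW_s,\qquad\bar\lambda_t=\Lambda_t[\bar K],\qquad \bar X^i_t=e^{-\alpha t}(\bar K_t-\bar\xi^i_t), \tag{6}
$$

where, given $\mathcal W$, the $\bar\xi^i$ are independent copies of $\xi[\bar K]$. In particular, $\mu_t$ is the image of $\bar\eta_t=\eta_t[\bar K]$ under $\xi\mapsto e^{-\alpha t}(\bar K_t-\xi)$. The continuous martingales $\bar M$ and $\bar K$ have bounded brackets on bounded intervals, so their suprema have Gaussian tails.

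### 2.2. Two approximation lemmas

Call the neurons $1,\dots,m$ *tagged*. Let $M^\circ$ be the part of the sum defining $M^N$ which comes from the indices $j>m$, and set

$$
\eta^N_t=\frac1N\sum_{j>m}\delta_{\xi^{N,j}_t},\qquad \lambda^N_t=\frac1N\sum_{j>m}f(X^{N,j}_t)=\eta^N_t\big(g(t,K^N_t-\cdot)\big)\in[f_*/2,f^*].
$$

By Doob's inequality, $\big\||M^N-M^\circ|^*_T\big\|_2\le C/\sqrt N$. The first lemma says that $\eta^N$ almost solves (3).

**Lemma 2.1.** *For any $T>0$, let*

$$\rho_N=\sup_{t\le T}\Big\|\eta^N_t-\eta_0-\int_0^t\mathcal A(s,K^N_s,\eta^N_s)\,ds\Big\|_{BL}.$$

*Then $\|\rho_N\|_2\le C(\log N)/\sqrt N$. The same bound holds for the system in which the tagged neurons spike at the constant rate $f^*$.*

**Lemma 2.2.** *Let $S$ be a compound Poisson process with rate $N$ and jumps distributed as $U/\sqrt N$, and let $a^*>0$. One can couple $S$ with a Brownian motion $B$ so that $\big\||S-\sigma B|^*_{a^*}\big\|_2\le C\varepsilon_N$. Here $\varepsilon_N\to0$, and $\varepsilon_N$ has the values stated in Theorem 1.2 under the corresponding moment conditions.*

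Both lemmas are proved in the Appendix. We may and do assume that $(\log N)/\sqrt N\le C\varepsilon_N$.

### 2.3. The coupling

Let $\tau^N$ be the inverse of $I^N_t=\int_0^t\lambda^N_sds$, and let $\bar\tau$ be the inverse of $\int_0^t\bar\lambda_sds$. Put $a^*=f^*T$ and $T'=2a^*/f_*$. Then $I^N_T\le a^*$, and $\tau^N_{a^*},\bar\tau_{a^*}\le T'$. In the rest of this section, $\rho_N$ refers to the horizon $T'$.

Let $\Pi$ be the point measure of the pairs $(I^N_s,u)$, where $s$ is a spike time of an untagged neuron and $u$ is its mark. For $i\le m$, let $\hat\pi^i$ be the image of $\pi^i$ under $(s,z,u)\mapsto(I^N_s,z/\lambda^N_{s-})$.

Write $(\mathcal F_t)$ for the filtration of the finite system and $\mathcal G_a=\mathcal F_{\tau^N_a}$. In the filtration $(\mathcal G_a)$, the compensator of $\Pi$ is $N\,da\,\nu(du)$ and that of $\hat\pi^i$ is $da\,dz$. No two of these measures have an atom at the same time. Therefore they are independent Poisson measures, and their increments after time $a$ are independent of $\mathcal G_a$ (Jacod and Shiryaev 2003, Theorem II.4.8). In particular $S_a=M^\circ_{\tau^N_a}$ is a compound Poisson process as in Lemma 2.2.

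In the limit system, $B_a=\sigma^{-1}\bar M_{\bar\tau_a}$ is a Brownian motion, by the Dambis–Dubins–Schwarz theorem. We glue the coupling of Lemma 2.2 with the conditional law of $W$ given $B$. This realises $W$ as a measurable function of $S$ and of a uniform variable $V$ independent of the finite system, in such a way that

$$
e_N:=\sup_{a\le a^*}\big|M^N_{\tau^N_a}-\bar M_{\bar\tau_a}\big|\quad\text{satisfies}\quad\|e_N\|_2\le C\varepsilon_N .
$$

By construction, $W$ is independent of $(X^i_0,\hat\pi^i)_{i\le m}$. Given $W$, the map $(a,z)\mapsto(\bar\tau_a,z\bar\lambda_{\bar\tau_a})$ preserves Lebesgue measure. The images of the $\hat\pi^i$ under this map are thus independent Poisson measures, independent of $W$ and of the initial values. We use them to drive $\bar X^1,\dots,\bar X^m$ in (2), where the marks $u$ play no role. Finally we set $\theta=\bar\tau\circ I^N$.

### 2.4. Comparison of the two systems

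*Step 1. The common input and the empirical measure.* For $a\le a^*$, write

$$\delta\tau_a=\tau^N_a-\bar\tau_a,\qquad\delta K_a=K^N_{\tau^N_a}-\bar K_{\bar\tau_a},\qquad\delta\eta_a=\eta^N_{\tau^N_a}-\bar\eta_{\bar\tau_a},\qquad\delta\lambda_a=\lambda^N_{\tau^N_a}-\bar\lambda_{\bar\tau_a}.$$

Set $\Gamma=1+|\bar M|^*_{T'}$ and $D_a=\|\delta\eta_a\|_{BL}+\int_0^a|\delta\lambda_b|\,db$. Note that $|\bar K_t|+\bar\eta_t(|\cdot|)\le C\Gamma$ for $t\le T'$.

Since $d\tau^N_a=da/\lambda^N_{\tau^N_a}$, and likewise for $\bar\tau$, we have $|\delta\tau_a|\le C\int_0^a|\delta\lambda_b|\,db$. Integration by parts gives

$$K^N_{\tau^N_a}=e^{\alpha\tau^N_a}M^N_{\tau^N_a}-\alpha\int_0^ae^{\alpha\tau^N_b}M^N_{\tau^N_b}\,\frac{db}{\lambda^N_{\tau^N_b}},$$

and the same formula holds for $\bar K$. Subtracting, we get $|\delta K_a|\le C(e_N+\Gamma D_a)$. Hence, by (4),

$$|\delta\lambda_a|+\big\|\mathcal A(\tau^N_a,K^N_{\tau^N_a},\eta^N_{\tau^N_a})-\mathcal A(\bar\tau_a,\bar K_{\bar\tau_a},\bar\eta_{\bar\tau_a})\big\|_{BL}\le C(e_N+\Gamma D_a).$$

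We now change variables in (3) and in the definition of $\rho_N$, and obtain

$$D_a\le\rho_N+C\int_0^a(e_N+\Gamma D_b)\,db.$$

Grönwall's lemma yields the pathwise bound

$$
\sup_{a\le a^*}\big(|\delta\tau_a|+|\delta K_a|+\|\delta\eta_a\|_{BL}+|\delta\lambda_a|\big)\le\Delta:=Ce^{C\Gamma}(e_N+\rho_N). \tag{7}
$$

The variable $\Gamma$ has Gaussian tails and is independent of $X^i_0$ for $i\le m$. By the Cauchy–Schwarz inequality,

$$E\big[(\Gamma+|X^i_0|)\Delta\big]\le C\varepsilon_N. \tag{8}$$

Let $t\le T$ and $a=I^N_t$. Then $\theta'_t=\lambda^N_{\tau^N_a}/\bar\lambda_{\bar\tau_a}$, and

$$\|\mu^N_t-\mu_{\theta_t}\|_{BL}\le m/N+\|\delta\eta_a\|_{BL}+|\delta K_a|+C\Gamma|\delta\tau_a|.$$

So (7) and (8) control the first two terms in Theorem 1.2.

*Step 2. The tagged neurons.* An atom $(a,z)$ of $\hat\pi^i$ produces a spike of $X^{N,i}\circ\tau^N$ if $z\le (f(X^{N,i})/\lambda^N)(\tau^N_a-)$. It produces a spike of $\bar X^i\circ\bar\tau$ if $z\le(f(\bar X^i)/\bar\lambda)(\bar\tau_a-)$. Let $\zeta_i$ be the first time $a$ at which exactly one of the two processes spikes.

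Before $\zeta_i$, the processes $\xi^{N,i}\circ\tau^N$ and $\bar\xi^i\circ\bar\tau$ jump together, so they differ by at most $\Delta$. Consequently,

$$|X^{N,i}_{\tau^N_a}-\bar X^i_{\bar\tau_a}|\le C(\Gamma+|X^i_0|)\Delta\qquad\text{for }a<\zeta_i,\ a\le a^*. \tag{9}$$

By (7), the two thresholds satisfy the same bound.

Consider the enlarged filtration $\mathcal G_a\vee\sigma(S,V)$. The increments of $\hat\pi^i$ after time $a$ are independent of $\mathcal G_a$, of $V$ and of the increments of $S$ after $a$, taken jointly. So $\hat\pi^i$ remains Poisson in this filtration, in which both thresholds are predictable. The compensation formula and (8) give

$$P(\zeta_i\le a^*)\le C\,E\big[(\Gamma+|X^i_0|)\Delta\big]\le C\varepsilon_N.$$

Together with (8) and (9), this proves Theorem 1.2. ∎

*Proof of Corollary 1.3.* Since $T$ is arbitrary, Theorem 1.2 implies that $(X^{N,i})_{i\le m}$ converges in law to $(\bar X^i)_{i\le m}$ in $D(\mathbb R_+,\mathbb R)^m$, for every $m$. For exchangeable systems, this is equivalent to the convergence in distribution of $\mu^N$ to the directing measure $\mu$ (Aldous 1985, Proposition 7.20). This proves (i).

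For (ii), let $d=|\theta-\mathrm{id}|^*_T$, so that $E[d]\le C\varepsilon_N$. The probability that $\bar X^1$ spikes within distance $d$ of $t$ is at most

$$P(d>\sqrt{\varepsilon_N})+2f^*\sqrt{\varepsilon_N}\le C\sqrt{\varepsilon_N}.$$

Outside this event, (6) gives $|\bar X^1_{\theta_t}-\bar X^1_t|\le CHd^\beta$, where $H$ is the sum of $|X^1_0|$ and the $\beta$-Hölder norm of $\bar K$ on $[0,T']$. Since $H\in L^2$ and $2\beta<1$, we have $E[Hd^\beta]\le C\varepsilon_N^\beta$. ∎

## 3. Proof of Theorem 1.4

We begin with a general result on martingales. We then show that the common input is a locally Lipschitz function of a martingale to which this result applies.

### 3.1. Strong approximation of martingales with deterministic bracket

**Theorem 3.1.** *Let $0<b\le e^{-2}$ and $q=\log(1/b)$. Let $(Z_t)_{t\ge0}$ be a purely discontinuous martingale with $Z_0=0$. Suppose that its jump measure has compensator $n_t(dz)\,dt$, where the random measures $n_t$ are carried by $[-b,b]$ and satisfy*

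$$\int z^2n_t(dz)=1,\qquad\int|z|^3n_t(dz)\le\kappa$$

*for a constant $\kappa$. Then $Z$ can be coupled with a Brownian motion $W$ so that*

$$\big\||Z-W|^*_T\big\|_2\le C(bq+\kappa q^2),$$

*where $C$ depends only on $T$.*

*Proof.* Put $h=qb^2\le1$, $J=\lceil T/h\rceil$ and $t_j=jh$. We have $J^{1/q}\le C$. Hence the maximum of $J$ variables whose $L^q$ norms are at most $x$ has $L^q$ norm at most $Cx$.

*Step 1. Interpolation.* Take a Brownian motion $\tilde W$ and standard normal variables $\gamma_1,\dots,\gamma_J$, all independent of each other and of the filtration of $Z$. For $t\in[0,t_J]$, define vectors of $\mathbb R^J$ by

$$G^t_j=\tilde W_{t_j}-\tilde W_{t\wedge t_j}+\sqrt h\,\gamma_j,\qquad Y^t_j=Z_{t\wedge t_j}+G^t_j,\qquad \mathbf 1^t_j=1_{\{t_j>t\}}.$$

Let $\phi\in C_c^\infty(\mathbb R^J)$ and $\Psi(t,x)=E\phi(x+G^t)$. Between grid points, $\partial_t\Psi=-\frac12\mathbf 1^t\cdot\nabla^2\Psi\,\mathbf 1^t$. Apply Itô's formula to $\Psi(t,(Z_{t\wedge t_j})_j)$ and use $\int z^2n_t(dz)=1$. This shows that $t\mapsto E\phi(Y^t)$ is absolutely continuous, with

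$$
\frac d{dt}E\phi(Y^t)=E\int R(Y^t,z\mathbf 1^t)\,n_t(dz), \tag{10}
$$

where $R(y,x)=\phi(y+x)-\phi(y)-\nabla\phi(y)\cdot x-\frac12x\cdot\nabla^2\phi(y)x$.

*Step 2. A localised velocity.* Fix $t$ and put $d_j=(t_j-t)_+$. For $r>0$, define the ramp $e^r\in\mathbb R^J$ and the weights $w^r$ by

$$e^r_j=\min(d_j/r,1),\qquad w^r_j=-\partial_re^r_j=d_jr^{-2}1_{\{r>d_j\}}.$$

Then $e^r=\mathbf 1^t$ for small $r$, and $e^r\to0$ as $r\to\infty$. Also $\int_0^\infty w^r_jdr=\mathbf 1^t_j$. Differentiating $R(y,ze^r)$ in $r$, we find

$$
R(y,z\mathbf 1^t)=\int_0^\infty z\,w^r\cdot\big[\nabla\phi(y+ze^r)-\nabla\phi(y)-z\nabla^2\phi(y)e^r\big]dr. \tag{11}
$$

For $r\ge h$, let $\mathcal N_r=(\tilde W_{t+r}-\tilde W_t)/r$. For $r<h$, the vectors $e^r$ and $e^h$ differ at most at the first index $k$ with $t_k>t$, and we let $\mathcal N_r=\mathcal N_h+(e^r_k-e^h_k)\gamma_k/\sqrt h$. In both cases $(\mathcal N_r,G^t)$ is a centred Gaussian vector, and

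$$\operatorname{Cov}(\mathcal N_r,G^t_j)=e^r_j,\qquad s_r^2:=\operatorname{Var}\mathcal N_r\le\frac2{r\vee h}.$$

For smooth $\chi$ with compact support, the Gaussian shift and integration by parts formulas read

$$E\chi(G^t+ze^r)=E\big[\chi(G^t)\exp(z\mathcal N_r-z^2s_r^2/2)\big],\qquad E[\nabla\chi(G^t)\cdot e^r]=E[\chi(G^t)\mathcal N_r].$$

We apply them in (11), conditionally on the filtration of $Z$. Then (10) becomes

$$
\frac d{dt}E\phi(Y^t)=E[\nabla\phi(Y^t)\cdot V^t],\qquad V^t_j=\int n_t(dz)\int_0^\infty z\,w^r_j\Big(\exp(z\mathcal N_r-z^2s_r^2/2)-1-z\mathcal N_r\Big)dr. \tag{12}
$$

If $\gamma$ is standard normal and $qx^2\le2$, then

$$\big\|\exp(x\gamma-x^2/2)-1-x\gamma\big\|_q\le Cqx^2.$$

To see this, put $\omega=x\gamma-x^2/2$ and use $|e^\omega-1-\omega|\le\omega^2e^{|\omega|}$, together with $\|\omega^2\|_{2q}\le Cqx^2$ and $\|e^{|\omega|}\|_{2q}\le C$.

This bound applies with $x=zs_r$, because $qz^2s_r^2\le2qb^2/h=2$. Recall that $w^r_j$ vanishes unless $r>d_j>0$. Minkowski's inequality, used conditionally on the filtration of $Z$, gives

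$$
\|V^t_j\|_q\le\frac{Cq\kappa\,1_{\{t<t_j\}}}{(t_j-t)\vee h},\qquad\text{whence}\qquad\int_0^{t_J}\|V^t_j\|_q\,dt\le Cq\kappa\big(1+\log J\big)\le Cq^2\kappa. \tag{13}
$$

*Step 3. The coupling.* Let $v_t(y)=E[V^t\mid Y^t=y]$, in a jointly measurable version. By (12), the laws $\varrho_t$ of $Y^t$ form a weakly continuous solution of $\partial_t\varrho+\operatorname{div}(v\varrho)=0$. By (13), $\int_0^{t_J}\int|v_t|^qd\varrho_t\,dt<\infty$.

Under these two conditions, the superposition principle (Ambrosio, Gigli and Savaré 2008, Theorem 8.2.1) provides a process $\Upsilon$ such that $\Upsilon_t$ has law $\varrho_t$ for every $t$ and $\Upsilon_t=\Upsilon_0+\int_0^tv_s(\Upsilon_s)ds$. Conditional expectation contracts $L^q$. So (13) shows that each coordinate of $\Upsilon_{t_J}-\Upsilon_0$ has $L^q$ norm at most $Cq^2\kappa$.

Now $Y^0=(\tilde W_{t_j}+\sqrt h\gamma_j)_j$ and $Y^{t_J}=(Z_{t_j}+\sqrt h\gamma_j)_j$. By gluing, we can construct $Z$, a Brownian motion $W$ and standard normal vectors $\gamma,\gamma'$ on one space, with

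$$\Upsilon_{t_J}=(Z_{t_j}+\sqrt h\gamma_j)_j,\qquad\Upsilon_0=(W_{t_j}+\sqrt h\gamma'_j)_j.$$

The variables $\sqrt h\gamma_j$ and $\sqrt h\gamma'_j$, and the oscillation of $W$ on a cell $[t_{j-1},t_j]$, have $L^q$ norms at most $C\sqrt{hq}=Cbq$. For $Z$, Bernstein's inequality for martingales gives

$$P\Big(\sup_{t_{j-1}\le t\le t_j}|Z_t-Z_{t_{j-1}}|>x\Big)\le2\exp\Big(-\frac{x^2}{2(h+bx)}\Big),$$

so its oscillation on a cell also has $L^q$ norm at most $C(\sqrt{hq}+bq)\le Cbq$. We conclude by taking the maximum over $j$, since $q\ge2$. ∎

### 3.2. A pathwise equation for the common input

From now on, Assumption 2 is in force. For a càdlàg path $y$, set

$$F^y(t,x)=\eta_t[y]\big(g(t,x-\cdot)\big),\qquad\psi^y(t,x)=\frac1{\sigma e^{\alpha t}\sqrt{F^y(t,x)}},\qquad H^y(t,x)=\int_0^x\psi^y(t,x')\,dx'.$$

Thus $F^y(t,y_t)=\Lambda_t[y]$. By Assumption 2, the functions $g$, $\partial_xg$ and $\partial_tg(t,x)=-\alpha e^{-\alpha t}x\,f'(e^{-\alpha t}x)$ are bounded and Lipschitz in $x$, uniformly in $t$. By (3), $F^y$ is Lipschitz in $t$, with

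$$\partial_tF^y(t,x)=\mathcal A(t,y_t,\eta_t[y])\big(g(t,x-\cdot)\big)+\eta_t[y]\big(\partial_tg(t,x-\cdot)\big).$$

It follows that on $[0,T]\times\mathbb R$, uniformly in $y$, we have $C^{-1}\le\psi^y\le C$, and that $\partial_x\psi^y$ and $\partial_t\psi^y$ are bounded and Lipschitz in $x$.

For two paths $y,y'$, put $d_t=\int_0^t|y_s-y'_s|ds$. Then (4) and (5) give, uniformly in $x$,

$$
|\psi^y-\psi^{y'}|+|\partial_x\psi^y-\partial_x\psi^{y'}|\le Cd_t,\qquad|\partial_t\psi^y-\partial_t\psi^{y'}|\le C\big(d_t+|y_t-y'_t|\big). \tag{14}
$$

We define

$$
\Phi_t[y]=H^y(t,y_t)-\int_0^t\chi_s[y]\,ds,\qquad\chi_s[y]=\partial_tH^y(s,y_s)+\frac{\partial_x\psi^y}{2(\psi^y)^2}(s,y_s).
$$

**Lemma 3.2.** *We have $\Phi[\bar K]=W$. Moreover, for all càdlàg paths $y,y'$,*

$$|y-y'|^*_T\le C\exp(C|y'|^*_T)\,\big|\Phi[y]-\Phi[y']\big|^*_T.$$

*Proof.* By (6), $d\bar K_t=dW_t/\psi^{\bar K}(t,\bar K_t)$. The field $H^{\bar K}$ is adapted and $C^2$ in $x$. It is absolutely continuous in $t$, with a time derivative that is $C^1$ in $x$. The first claim is therefore the Itô–Wentzell formula for a field without martingale part (Kunita 1990, Theorem 3.3.1).

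For the second claim, the lower bound on $\psi^y$ and (14) give

$$|y_t-y'_t|\le C|H^y(t,y_t)-H^y(t,y'_t)|\le C|H^y(t,y_t)-H^{y'}(t,y'_t)|+C|y'_t|\,d_t$$

and

$$|\chi_s[y]-\chi_s[y']|\le C(1+|y'_s|)\big(|y_s-y'_s|+d_s\big).$$

Hence $|y_t-y'_t|\le C|\Phi[y]-\Phi[y']|^*_T+C(1+|y'|^*_T)\,d_t$, and Grönwall's lemma applies. ∎

### 3.3. End of the proof

We may assume that $N$ is large, since the quantity to be estimated is bounded. We first work with the modified system in which the tagged neurons spike at the constant rate $f^*$. We keep the notation of Sections 2.1 and 2.2, and write $Q$ for the underlying probability. The true rates will be restored in Step 3.

By Lemma 2.1, (3), (4) and Grönwall's lemma,

$$
\sup_{t\le T}\Big(\|\eta^N_t-\eta_t[K^N]\|_{BL}+|\lambda^N_t-\Lambda_t[K^N]|\Big)\le C\rho_N. \tag{15}
$$

*Step 1. The driving martingale.* Let $W^N_t=\sigma^{-1}\int_0^t(\lambda^N_{s-})^{-1/2}dM^\circ_s$. We claim that

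$$
\big\||\Phi[K^N]-W^N|^*_T\big\|_2\le C(\log N)/\sqrt N. \tag{16}
$$

Write $H$ and $\psi$ for $H^{K^N}$ and $\psi^{K^N}$, and set

$$r_s(x)=H(s,K^N_{s-}+x)-H(s,K^N_{s-})-\psi(s,K^N_{s-})x.$$

Since $K^N$ is piecewise constant,

$$H(t,K^N_t)=\int_0^t\partial_tH(s,K^N_s)\,ds+\frac1\sigma\int_0^t\Lambda_{s-}[K^N]^{-1/2}\,dM^N_s+\sum_{s\le t}r_s(K^N_s-K^N_{s-}).$$

The second term on the right differs from $W^N$ by a martingale whose bracket is at most $C(\rho_N^2+1/N)$, by (15).

For the third term, note that $|r_s(x)|\le Cx^2$ and $|r_s(x)-\frac12\partial_x\psi(s,K^N_{s-})x^2|\le C|x|^3$. The jumps of $K^N$ are of the form $e^{\alpha s}u/\sqrt N$, and they have intensity $(N\lambda^N_s+mf^*)\,ds\,\nu(du)$. As $\nu$ has a fourth moment, the compensated sum is a martingale with bracket at most $C/N$. The compensator equals

$$\frac12\int_0^t\partial_x\psi(s,K^N_s)\,\sigma^2e^{2\alpha s}\lambda^N_s\,ds+O(N^{-1/2}).$$

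Finally, $\psi(s,K^N_s)^{-2}=\sigma^2e^{2\alpha s}\Lambda_s[K^N]$. So, by (15), this compensator differs from $\int_0^t\frac{\partial_x\psi}{2\psi^2}(s,K^N_s)ds$ by at most $C(\rho_N+N^{-1/2})$. Doob's inequality and Lemma 2.1 now give (16).

*Step 2. The Brownian motion.* Let $\ell=N^{1/p}$ in the polynomial case, and $\ell=c'\log N$ with $c'$ large in the exponential case. Put $\sigma_\ell^2=\int_{|u|\le \ell}u^2\nu(du)$ and

$$Z_t=\frac1{\sigma_\ell\sqrt N}\sum_{j>m}\int_0^t\!\!\int\frac{u1_{\{|u|\le \ell\}}}{\sqrt{\lambda^N_{s-}}}1_{\{z\le f(X^{N,j}_{s-})\}}\,d\tilde\pi^j.$$

The martingale $W^N-Z$ has bracket $2t(1-\sigma_\ell/\sigma)\le Ct\int_{|u|>\ell}u^2\nu(du)$. Thus $\big\||W^N-Z|^*_T\big\|_2\le C\varepsilon'_N$.

Let $\mathcal T=(X^i_0,\pi^i)_{i\le m}$. The untagged Poisson measures are independent of $\mathcal T$. Hence, conditionally on $\mathcal T$, the process $Z$ satisfies the hypotheses of Theorem 3.1 with $b=C\ell/\sqrt N$ and $\kappa=C/\sqrt N$. For these values, $bq+\kappa q^2\le C\varepsilon'_N$.

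The cost $(|x-w|^*_T)^2$ is continuous on $D([0,T])\times C([0,T])$. So an optimal coupling can be chosen measurably in $\mathcal T$ (Villani 2009, Corollary 5.22). On an extension of the space we thereby obtain a Brownian motion $W$, *independent of $\mathcal T$*, with $\big\||Z-W|^*_T\big\|_2\le C\varepsilon'_N$.

Let $\bar K$ be the solution of (6) driven by $W$. By Lemma 3.2, (16) and Hölder's inequality,

$$
\Delta:=|K^N-\bar K|^*_T\quad\text{satisfies}\quad\|\Delta\|_{3/2}\le C\big\|\exp(C|\bar K|^*_T)\big\|_6\,\varepsilon'_N\le C\varepsilon'_N. \tag{17}
$$

*Step 3. Restoring the rates of the tagged neurons.* For $i\le m$, let $\mathcal S_i$ be the set of spike times of neuron $i$ in $[0,T]$. Under $Q$, these are independent Poisson processes of rate $f^*$. Let $n$ be their total number of points.

For a path $y$, put $x^i_t[y]=e^{-\alpha t}(y_t-\xi^i_t)$. Here $\xi^i_t$ is the value of $y$ at the last point of $\mathcal S_i\cap[0,t]$, or $-X^i_0$ if there is no such point. Thus $X^{N,i}=x^i[K^N]$. Define

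$$L[y]=\prod_{i\le m}\Big(\prod_{s\in\mathcal S_i}\frac{f(x^i_{s-}[y])}{f^*}\Big)\exp\int_0^T\big(f^*-f(x^i_s[y])\big)ds.$$

We have $|x^i[y]-x^i[y']|^*_T\le2|y-y'|^*_T$. Consequently,

$$0\le L[y]\le e^{mf^*T},\qquad|L[y]-L[y']|\le C(1+n)\,|y-y'|^*_T. \tag{18}$$

We use Girsanov's theorem for marked point processes, and the fact that the compensator and the initial condition determine the law (Jacod 1975). Under $L[K^N]\cdot Q$, the tagged neurons have intensities $f(X^{N,i}_{t-})$, while the other intensities and the law of the marks are unchanged. So $X^N$ has the law of (1) on $[0,T]$.

The same theorem applies conditionally on $W$, because $W$ is independent of $\mathcal T$. In particular $E_Q[L[\bar K]\mid W]=1$. Under $L[\bar K]\cdot Q$, the process $(W,x^1[\bar K],\dots,x^m[\bar K])$ therefore has the law of $(W,\bar X^1,\dots,\bar X^m)$ on $[0,T]$.

Take a maximal coupling $(\omega,\bar\omega)$ of these two probability measures. We read the finite system on $\omega$ and the limit system on $\bar\omega$. By (17) and (18),

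$$P(\omega\ne\bar\omega)=\tfrac12E_Q\big|L[K^N]-L[\bar K]\big|\le C\|1+n\|_3\|\Delta\|_{3/2}\le C\varepsilon'_N.$$

On $\{\omega=\bar\omega\}$, the law of $\omega$ is $(L[K^N]\wedge L[\bar K])\cdot Q$, which is at most $CQ$. On this event, $|X^{N,i}-\bar X^i|^*_T\le2\Delta$. Moreover, by (5) and (15),

$$\sup_{t\le T}\|\mu^N_t-\mu_t\|_{BL}\le m/N+C\rho_N+C\Delta.$$

The theorem follows from (17) and Lemma 2.1. ∎

## 4. Appendix

### 4.1. Well-posedness of the limit system

*Proof of Proposition 1.1.* By (4) and (5), the non-anticipating functional $\Lambda$ satisfies $|\Lambda_t[y]-\Lambda_t[y']|\le C|y-y'|^*_t$ for $t\le T$. It takes values in $[f_*,f^*]$, so $\sqrt\Lambda$ has the same Lipschitz property. Therefore the equation

$$d\bar K_t=\sigma e^{\alpha t}\sqrt{\Lambda_t[\bar K]}\,dW_t,\qquad\bar K_0=0,$$

has a unique strong solution (Protter 2005, Theorem V.7).

Given $\bar K$, construct $\bar\xi^i$ jump by jump from $X^i_0$ and $\pi^i$, and define $\bar X^i$ by (6). These processes are i.i.d. given $\mathcal W$, and $E[f(\bar X^i_t)\mid\mathcal W]=\Lambda_t[\bar K]$. So they solve (2).

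Conversely, take a strong solution of (2) and set $K_t=\sigma\int_0^te^{\alpha s}\sqrt{\mu_s(f)}\,dW_s$. This process is $\mathcal W$-measurable, hence independent of $(X^i_0,\pi^i)$. Given $\mathcal W$, the process $K_t-e^{\alpha t}\bar X^i_t$ is then a copy of $\xi[K]$. Thus $\mu_t(f)=\Lambda_t[K]$, and $K=\bar K$. ∎

### 4.2. Proof of Lemma 2.1

We drop the superscript $N$ from $K$, $\xi^j$ and $X^j$. The measure whose norm defines $\rho_N$ equals

$$\mathcal M_t-\frac mN\eta_0+\frac1N\sum_s(\delta_{K_s}-\delta_{K_{s-}}),$$

where the sum runs over the untagged spike times $s\le t$, and

$$\mathcal M_t=\frac1N\sum_{j>m}(\delta_{\xi^j_0}-\eta_0)+\frac1N\sum_{j>m}\int_0^t\!\!\int(\delta_{K_{s-}}-\delta_{\xi^j_{s-}})1_{\{z\le f(X^j_{s-})\}}\,d\tilde\pi^j.$$

The sum over $s$ contributes at most $CN^{-3/2}\sum|u|$, where the last sum runs over the atoms of $\pi^1,\dots,\pi^N$ with $s\le T$ and $z\le f^*$. This has $L^2$ norm at most $C/\sqrt N$.

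It remains to estimate $\mathcal M$. Let $\Xi_j=|X^j_0|\vee|K|^*_T$. Then $|\xi^j_t|\le\Xi_j$ for $t\le T$, and $E\,\Xi_j^2\le C$ by Doob's inequality. Put $O_x=(x,\infty)$ for $x\ge0$ and $O_x=(-\infty,x]$ for $x<0$. The process $\mathcal M_t(O_x)$ is a martingale, and

$$E\sup_{t\le T}\mathcal M_t(O_x)^2\le\frac CN\max_jP(\Xi_j\ge|x|)\le\frac C{N(1+x^2)}.$$

The measure $\mathcal M_t$ has total mass $0$. Replacing a test function $\phi$ by $\phi((-N)\vee\cdot\wedge N)$, we get

$$\|\mathcal M_t\|_{BL}\le\int_{-N}^N|\mathcal M_t(O_x)|\,dx+2|\mathcal M_t|([-N,N]^c).$$

By Minkowski's inequality, the supremum over $t\le T$ of the integral has $L^2$ norm at most $C(\log N)/\sqrt N$.

Finally, let $n_j$ be the number of atoms of $\pi^j$ with $s\le T$ and $z\le f^*$. For all $t\le T$,

$$|\mathcal M_t|([-N,N]^c)\le\eta_0([-N,N]^c)+\frac CN\sum_{j>m}(1+n_j)1_{\{\Xi_j>N\}}.$$

The right-hand side has $L^2$ norm at most $CN^{-2}+C\max_jP(\Xi_j>N)^{1/4}\le C/\sqrt N$.

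The only property of the tagged neurons used here is that their rates are at most $f^*$. So the proof covers both systems. ∎

### 4.3. Proof of Lemma 2.2

The process $\Sigma_t=\sqrt NS_{t/N}$ is compound Poisson with rate $1$. Its unit increments are i.i.d., centred, of variance $\sigma^2$, and they inherit the moment assumptions on $\nu$. Let $n=\lceil Na^*\rceil+1$. We use two classical couplings of $(\Sigma_k)_{k\le n}$ with a Brownian motion $B'$.

- Under an exponential moment, Komlós, Major and Tusnády (1976) give $P(\max_{k\le n}|\Sigma_k-\sigma B'_k|>C\log n+x)\le Ce^{-x/C}$ for all $x\ge0$.
- Under a moment of order $p>2$, Sakhanenko (1985) gives $E\max_{k\le n}|\Sigma_k-\sigma B'_k|^p\le Cn$.

The oscillation of $\Sigma$ on a unit interval is at most the sum of the absolute values of its jumps there. So the largest oscillation of $\Sigma$ or $B'$ over the $n$ unit intervals has $L^2$ norm at most $C\log n$ in the first case, and $Cn^{1/p}$ in the second. Rescaling gives the two rates.

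Suppose now that $\nu$ only has a second moment. Split each jump as $U=U'+U''$, with $U'=U1_{\{|U|\le \ell\}}-E[U1_{\{|U|\le \ell\}}]$. Apply the exponential case to the process with jumps $U'$, and Doob's inequality to the remainder. The upper limit, as $N\to\infty$, of the optimal coupling error is then at most $C\|U''\|_2$. This tends to $0$ as $\ell\to\infty$. ∎
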